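\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textit{#1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\Large\bf Higher Spin Currents of All Spins\\[2mm]
and the Drinfeld--Sokolov Form\\[2mm]
of the Holographic $\mathcal N=1$ Coset Minimal Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The $\mathcal N=1$ coset $\widehat{SO}(n+1)_k\oplus\widehat{SO}(n)_1/\widehat{SO}(n)_{k+1}$ is studied at finite $n$ and $k$. Its higher spin currents were known explicitly up to spin $6$. We give closed formulas for $2n$ currents, in terms of the WZW currents, and prove that they generate the whole chiral algebra. We also prove the identification proposed by Candu and Vollenweider: the coset is the principal Drinfeld--Sokolov reduction of $osp(2N|2N)$ for $n=2N$, and of $osp(2N+2|2N)$ for $n=2N+1$. The isomorphism holds whenever $k+n-1$ is not a nonpositive rational number. At positive integer $k$ it identifies the chiral algebra of the unitary minimal model with the simple quotient of the reduction. The proof uses an explicit map that lowers $n$ by two, and needs no computer algebra.

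\section{Introduction}

Minimal model holography \cite{GG} has an $\mathcal N=1$ version, due to Creutzig, Hikida and R\o nne \cite{CHR}. It relates a truncation of the higher spin supergravity of \cite{PV} to the coset
\begin{equation}
\frac{\widehat{SO}(n+1)_k\oplus\widehat{SO}(n)_1}{\widehat{SO}(n)_{k+1}}
\label{coset}
\end{equation}
with $n=2N$. At large $n$ the currents fall into supermultiplets of spins
\begin{equation}
(\tfrac32,2),\quad(2,\tfrac52),\quad(\tfrac72,4),\quad(4,\tfrac92),\quad(\tfrac{11}2,6),\quad\cdots .
\label{list}
\end{equation}
Ahn and Paeng \cite{AP} expressed the five multiplets displayed here through the WZW currents. Each new multiplet is extracted from the operator product expansion (OPE) of earlier ones. For the higher multiplets, the dependence on $N$ is inferred from computer calculations at small $N$. Their spin-$6$ current already involves $187$ tensor structures.

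Candu and Vollenweider \cite{CV} argued that (\ref{coset}) is the Drinfeld--Sokolov reduction of an orthosymplectic superalgebra. Their argument assumes the uniqueness of a two-parameter $\mathcal N=1$ $\cW_\infty$ algebra and of its minimal representations, which they tested at low spins. The $\mathcal N=2$ analogue, Ito's conjecture, was recently proved as an isomorphism of one-parameter vertex algebras, by constructing the universal $\mathcal N=2$ algebra \cite{CKLSS}; see \cite{GL} for an earlier case. The orthosymplectic trialities of \cite{CL2} cover the subcosets $SO(n+1)_k/SO(n)_k$ and $SO(n)_k\oplus SO(n)_1/SO(n)_{k+1}$, but not (\ref{coset}) itself. We know of no proof of the $\mathcal N=1$ statement for general $n$.

In this paper we prove it, and we construct a complete set of currents. Put
\[
\ka=k+n-1,\qquad m=\lfloor n/2\rfloor .
\]
Let $\cC_n$ be the coset (\ref{coset}) formed from the universal affine algebra of $so(n+1)$ and $n$ free fermions $\psi^a$. Let $\cW^\ell(\g)$ be the universal principal $\cW$-superalgebra of $\g$ at level $\ell$. The invariant form is normalized so that the nonzero weights of the vector representation of the orthogonal subalgebra have unit length.

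\begin{theorem}
Let $n\ge2$ and $\ka\notin\mathbb Q_{\le0}$. Then
\begin{equation}
\cC_{2N}\cong\cW^{\,2-1/\ka}\big(osp(2N|2N)\big),\qquad
\cC_{2N+1}\cong\cW^{\,1/\ka}\big(osp(2N+2|2N)\big).
\label{iso}
\end{equation}
If $k$ is a positive integer, the chiral algebra of the unitary model (\ref{coset}) is the simple quotient of the right hand side.
\end{theorem}

To state the second result, label the extra direction of $so(n+1)$ by $0$, and let $a,b=1,\dots,n$. Define
\begin{equation}
v^a=J^{a0},\qquad \cG=\psi^av^a,\qquad D=\cG_{(0)},\qquad
(\nabla Y)^a=J^{ab}Y^b-(\ka-1)\,\pa Y^a .
\label{nabla}
\end{equation}
Products are normal ordered from the right, and $A_{(r)}B$ is the coefficient of $(z-w)^{-r-1}$ in $A(z)B(w)$. Define also the spin-$\frac n2$ current
\begin{equation}
\begin{gathered}
P=\sum_{r=0}^{m}\frac{c_r}{2^r\,r!\,(n-2r)!}\,\epsilon_{a_1\cdots a_n}
J^{a_1a_2}\cdots J^{a_{2r-1}a_{2r}}\,\psi^{a_{2r+1}}\cdots\psi^{a_n},\\
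c_r=(-1)^{m-r}\prod_{s=r}^{m-1}(k+2s).
\end{gathered}
\label{P}
\end{equation}

\begin{theorem}
Let $n\ge2$ and $\ka\notin\mathbb Q_{\le0}$, and suppose that $k\ne2-2i$ for $2\le i\le m$. Then $\cC_n$ is freely generated by the $2n$ currents
\begin{equation}
\begin{aligned}
F_{j+\frac32}&=\psi^a(\nabla^jv)^a, && 0\le j\le n-2,\\
B_{2j+2}&=D\,F_{2j+\frac32}, && 0\le j\le m-1,\\
W_{2j}&=P_{(n-2j-1)}P, && 1\le j\le\tfrac{n-1}2,\\
P,&\quad DP. &&
\end{aligned}
\label{gens}
\end{equation}
That is, the ordered monomials in these currents and their derivatives form a basis. For every positive integer $k$, these monomials span the chiral algebra of the unitary model.
\end{theorem}

The subscripts in (\ref{gens}) are spins. For $n=2N$, the list (\ref{list}) therefore stops at $(2N-\frac12,2N)$, and there is one further multiplet $(N,N+\frac12)$.

The main tool is an embedding of $\cC_n$ into the tensor product of $\cC_{n-2}$ with two free superfields. Iterating it realizes $\cC_n$ in $n$ free superfields. At generic level, $\cG$ and $P$ generate $\cC_n$ under the OPE, so only their two images have to be computed. These images commute with the screening charges of the Drinfeld--Sokolov reduction. A Jacobian calculation for (\ref{gens}) then shows that the coset fills the whole reduction.

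Several ingredients come from earlier work. Arakawa, Creutzig and Linshaw \cite{ACL} treated the bosonic diagonal cosets by Wakimoto modules, screening charges and continuity in the level, and we follow that general plan. The use of the large level limit to find generators is from \cite{CL1,CV}. The current $P$ lies in the bosonic diagonal subcoset, where it is the familiar extra generator of the $WD$ and $WB$ algebras \cite{LF,Watts}. Generating even spin currents from its OPE is an idea of Fateev and Lukyanov. Products of first order superdifferential operators, such as (\ref{M}) below, are standard in super Toda theory \cite{EH,KMN}. Free field realizations for the $B$ series of superalgebras are studied in \cite{Tanabe}.

Section 2 reviews the coset and the Drinfeld--Sokolov reduction. Section 3 constructs the currents and the embedding, and proves both theorems. Section 4 lists what remains open. Three steps of the proof are carried out in the appendices.

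\section{The coset and the Drinfeld--Sokolov reduction: Review}

Throughout, $\ka\notin\mathbb Q_{\le0}$ and $t=z-w$. We use the conventions of \cite{AP}, where the fermions are called $K^a$ and the index $0$ is called $2N+1$. For $A,B,C,D\in\{0,1,\dots,n\}$,
\begin{align}
J^{AB}(z)J^{CD}(w)&\sim\frac{k(\delta^{BC}\delta^{AD}-\delta^{AC}\delta^{BD})}{t^2}\nonumber\\
&\quad+\frac{\big(\delta^{BC}J^{AD}+\delta^{AD}J^{BC}-\delta^{AC}J^{BD}-\delta^{BD}J^{AC}\big)(w)}{t},\label{JJ}\\
\psi^a(z)\psi^b(w)&\sim\frac{\delta^{ab}}t .\nonumber
\end{align}
These fields freely generate an algebra $\cU_n$. The coset $\cC_n\subset\cU_n$ consists of the fields that have regular OPE with the diagonal currents
\[
J'^{ab}=J^{ab}+\psi^a\psi^b .
\]
In particular $\cC_0=\mathbb C$ and $\cC_1=\cU_1$. A reflection in $O(n)$ acts on $\cC_n$ and splits it into scalars and pseudoscalars.

The field $G=i\cG/\sqrt\ka$ is the supercurrent of the coset, with central charge $c=3nk/2\ka$ \cite{KS,AP}. With $D=\cG_{(0)}$ and $E=\cG_{(1)}$, we therefore have on $\cC_n$
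\begin{equation}
D^2=-\ka\,\pa,\qquad \{E,D\}=-2\ka L_0,\qquad [E,\pa]=D .
\label{DE}
\end{equation}

\step{The number of states}

Let $\cA_n$ be the algebra of $SO(n)$ singlets of $n$ free spin-$1$ bosons $v^a$ and $n$ free fermions $\psi^a$. For every spin $\Delta$,
\begin{equation}
\dim\cC_n[\Delta]=\dim\cA_n[\Delta],
\label{dim}
\end{equation}
separately for scalars and pseudoscalars. This is a case of \cite{CL1}. We recall the argument because the range of $\ka$ matters.

For $n\le1$ there is nothing to prove. For $n\ge2$, the PBW theorem shows that $\cU_n$ is a free module over the negative modes of $J'$, with the monomials in the modes of $v$ and $\psi$ as a basis. Filtering by the spin of these monomials gives an $O(n)$ invariant filtration of $\cU_n$ by Weyl modules of the diagonal algebra. Their top spaces together make up the Fock space of $v$ and $\psi$.

Let $L'_0$ be the Sugawara zero mode of $J'$. On the Weyl module with top $\lambda$ its eigenvalues are $C(\lambda)/2\ka+j$, with $j=0,1,\dots$. The Casimir $C(\lambda)$ is a positive rational number unless $\lambda$ is trivial. Since $\ka\notin\mathbb Q_{\le0}$, no eigenvalue is a negative integer, and zero occurs only on the trivial tops. The generalized kernel of $L'_0$ therefore consists of singlets, and it is annihilated by the positive modes of $J'$. It also contains $\cC_n$, so it equals $\cC_n$. This proves (\ref{dim}).

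By the first fundamental theorem of invariant theory \cite{Weyl}, $\cA_n$ is spanned by products of bilinears with at most one $\epsilon$ contraction. The bilinears have spin at least $\frac32$. For $n\ge1$, the pseudoscalars of spin at most $\frac n2+1$ are thus
\begin{equation}
\epsilon\,\psi^n,\qquad\epsilon\,\psi^{n-1}v,\qquad\epsilon\,\psi^{n-1}\pa\psi,
\label{low}
\end{equation}
with one state at each of the spins $\frac n2,\frac{n+1}2,\frac n2+1$.

\step{Symbols}

In a freely generated algebra, let $\mathsf F^p$ be the span of the monomials with at least $p$ derivatives. This is Li's filtration \cite{Li}. It does not depend on the choice of generators and is preserved by homomorphisms. The associated graded algebra consists of the supercommutative differential polynomials in the generators.

The \emph{symbol} $\bar A$ is the class of $A$ in $\mathsf F^0/\mathsf F^1$, obtained by dropping all terms with derivatives. Normal ordered products become ordinary products of symbols, and $A_{(0)}B$ becomes a Poisson bracket. The symbol of $J^{AB}$ is written $X^{AB}$. We write $X$ for the $n\times n$ block, and keep the letters $v,\psi$ for their symbols.

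We will use the following fact twice.
\begin{quote}
(S) If a map from a supermanifold to an affine superspace is a submersion at one point, then no nonzero differential polynomial pulls back to zero.
\end{quote}
Indeed, near that point the map is a projection, so every nearby jet lifts.

\step{The Drinfeld--Sokolov reduction}

Take orthogonal vectors $e_1,\dots,e_n$ with
\[
\langle e_i,e_i\rangle=s_i=(-1)^{n-i+1}.
\]
The null vectors
\begin{equation}
\alpha_0=-e_1-e_2,\qquad\alpha_i=e_i-e_{i+1}\quad(1\le i\le n-1)
\label{roots}
\end{equation}
form a purely odd system of simple roots of $\g=osp(2n-2m|2m)$. The $e_i$ with odd $i$ belong to the orthogonal subalgebra. The normalized form is $(\cdot|\cdot)=(-1)^n\langle\cdot,\cdot\rangle$. The dual Coxeter number is $h^\vee=-2$ for even $n$ and $h^\vee=0$ for odd $n$. The levels in (\ref{iso}) are thus
\begin{equation}
\ell+h^\vee=(-1)^{n+1}/\ka .
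\label{level}
\end{equation}

Let $\Pi_n$ be the algebra of $n$ free superfields $(\xi_i,b_i)$ of spins $(\frac12,1)$, with
\begin{equation}
\xi_i(z)\xi_j(w)\sim\frac{s_i\delta_{ij}}t,\qquad
b_i(z)b_j(w)\sim-\frac{\ka\,s_i\delta_{ij}}{t^2}.
\label{free}
\end{equation}
We extend the notation linearly to $\xi_\alpha$ and $b_\alpha=\pa\phi_\alpha$, and define the screening charges
\begin{equation}
Q_\alpha=\oint S_\alpha(z)\,dz,\qquad S_\alpha=\xi_\alpha e^{\phi_\alpha}.
\label{Q}
\end{equation}
We need three published results.
\begin{itemize}
\item[(W1)] \cite{KW} For every $\ell$, $\cW^\ell(\g)$ is freely generated by one field of spin $\frac{d+1}2$ for each $d$-dimensional multiplet of the principal $sl_2$ in $\g$, of the same parity. At each spin it is the kernel of a finite matrix that depends polynomially on $\ell$. The Miura map $\mu$ is the restriction to this kernel of a projection that does not depend on $\ell$.
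\item[(W2)] \cite{Nak} The map $\mu$ is injective for every $\ell$.
\item[(W3)] \cite[Theorem B]{Genra} For generic $\ell$, the image of $\mu$ is $\bigcap_{i=0}^{n-1}\ker Q_{\alpha_i}\subset\Pi_n$.
\end{itemize}
Here and below, generic means outside a countable set.

The translation of (W3) into our notation is as follows. The principal grading gives every root in (\ref{roots}) degree $\frac12$, and its degree zero part is the Cartan subalgebra. The exponents in \cite{Genra} have Gram matrix $(\alpha|\beta)/(\ell+h^\vee)$, which equals $-\ka\langle\alpha,\beta\rangle$ by (\ref{level}). The neutral fermions have Gram matrix $(f|[u_\alpha,u_\beta])$, where $u_{\pm\alpha}$ are simple root vectors with $(u_\alpha|u_{-\alpha})=1$. The nilpotent element is $f=[f_1,f_1]$ with $f_1=\sum_\alpha u_{-\alpha}$, and invariance of the form gives $(f|[u_\alpha,u_\beta])=-2(\alpha|\beta)$. A common rescaling therefore turns the neutral fermions into the $\xi_\alpha$.

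The spins in (W1) are easily listed. The subalgebras $sp(2m)$ and $so(2n-2m)$ give the bosonic spins
\[
2,4,\dots,2m\qquad\text{and}\qquad 2,4,\dots,2n-2m-2,\ \ n-m .
\]
Writing $[d]$ for a $d$-dimensional multiplet, the odd part of $\g$ is
\[
\big([2n-2m-1]\oplus[1]\big)\otimes[2m]=[2]\oplus[4]\oplus\dots\oplus[2n-2]\oplus[2m].
\]
It gives the fermionic spins $\frac32,\frac52,\dots,n-\frac12$ and $m+\frac12$. These are exactly the spins of the currents (\ref{gens}).

\section{The construction of the currents and of the isomorphism}

\subsection{The higher spin currents in terms of the WZW currents}

We first show that all the fields (\ref{gens}) lie in $\cC_n$. Since $\cC_n$ is closed under the OPE, it suffices to treat $F_{j+\frac32}$ and $P$.

\step{The currents $F_{j+\frac32}$}

Call $Y^c$ a primary vector if it is built from the $J^{AB}$ and satisfies
\[
J^{ab}_0Y^c=\delta^{bc}Y^a-\delta^{ac}Y^b,\qquad J^{ab}_pY^c=0\quad(p>0).
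\]
The field $v$ is a primary vector. If $Y$ is one, then $\psi^cY^c$ is annihilated by every $J'_p$ with $p\ge0$. So it suffices to show that $\nabla Y$ is again a primary vector.

The conditions for $p=0$ and $p\ge2$ are immediate. For $p=1$, use (\ref{JJ}) and $J_0^{ad}Y^d=(n-1)Y^a$ to get
\begin{align*}
J^{ab}_1J^{cd}_{-1}Y^d&=\big(k+n-1\big)\big(\delta^{bc}Y^a-\delta^{ac}Y^b\big)+J_0^{bc}Y^a-J_0^{ac}Y^b\\
&=(\ka-1)\,J_0^{ab}Y^c .
\end{align*}
Since $J^{ab}_1\pa Y^c=J^{ab}_0Y^c$, the two terms of $\nabla Y$ cancel under $J^{ab}_1$.

This can be compared with \cite{AP}. Up to its overall factor, the spin-$\frac52$ current found there is
\[
(2k+n-3)\big(2\,\pa\psi^av^a-\psi^a\pa v^a\big)+3\,\psi^a\big(J^{ab}v^b+v^bJ^{ab}\big).
\]
Using $v^bJ^{ab}=J^{ab}v^b-(n-1)\pa v^a$, this equals $6F_{\frac52}+2(2k+n-3)\,\pa\cG$.

\step{The current $P$}

The factors in each term of (\ref{P}) carry distinct indices, so there is no ordering ambiguity. Write
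\[
P=\sum_rc_rP^{(r)},\qquad P^{(r)}=\sum_{|I|=2r}\operatorname{sgn}(I,I^c)\,\Pf(J_I)\,\psi_{I^c},
\]
where $I$ runs over subsets of $\{1,\dots,n\}$. Let $\hat P^{(r)}$ be the same expression in the indices $3,\dots,n$.

The mode $J^{12}_1$ annihilates $\Pf(J_I)$ unless $1,2\in I$. In that case put $I'=I\setminus\{1,2\}$ and expand
\[
\Pf(J_I)=J^{12}\Pf(J_{I'})-\sum_{b,c\in I'}J^{1b}J^{2c}\,\frac{\pa\Pf(J_{I'})}{\pa J^{bc}} .
\]
The mode $J^{12}_1$ replaces $J^{12}$ by $-k$ and $J^{1b}J^{2c}$ by $J^{bc}$. As $\Pf(J_{I'})$ has degree $r-1$, we find
\[
J^{12}_1P^{(r)}=-(k+2r-2)\,\hat P^{(r-1)},\qquad(\psi^1\psi^2)_1P^{(r)}=-\hat P^{(r)} .
\]
Now $c_{r-1}=-(k+2r-2)c_r$ and $\hat P^{(m)}=0$, so $J'^{12}_1P=0$. Since $P$ is a singlet, all the modes $J'^{ab}_1$ annihilate it. For $n\ge3$ they generate the higher modes, and for $n=2$ the higher modes give zero because $P$ has spin $1$. Hence $P\in\cC_n$.

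We write $P_n$ when the rank matters, with $P_0=1$ and $P_1=\psi$. By (\ref{dim}) and (\ref{low}), for $n\ge1$ the pseudoscalars of spin at most $\frac n2+1$ are spanned by $P_n$, $DP_n$ and $\pa P_n$. Here $DP_n\ne0$ because $D^2=-\ka\pa$. It also follows that $EP_n=0$.

Appendix A proves the following.
\begin{quote}
(G) For generic $\ka$, the smallest vertex subalgebra containing $\cG$ and $P$ is $\cC_n$.
\end{quote}

\subsection{The reduction from rank $n$ to rank $n-2$}

We construct an injective homomorphism
\begin{equation}
\rho:\ \cC_n\longrightarrow\Pi'\otimes\cC_{n-2}.
\label{rho}
\end{equation}
Here $\Pi'$ is generated by the two superfields in (\ref{free}) with $i=n-1,n$. The coset $\cC_{n-2}$ has level $k+2$, so $\ka$ does not change.

Replace the directions $1,2$ by the null directions $\pm=(1\pm i\,2)/\sqrt2$. Then $J^{12}=iJ^{+-}$ and $\psi^1\psi^2=i\psi^+\psi^-$. In this subsection and the next, $a,b$ run over $3,\dots,n$, while $\mu,\nu$ run over $0,3,\dots,n$.

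\step{The Wakimoto realization}

Introduce $\beta^\mu(z)\gamma^\nu(w)\sim\delta^{\mu\nu}/t$, a boson with $h(z)h(w)\sim\ka/t^2$, and $so(n-1)$ currents $j^{\mu\nu}$ at level $k+2$. The parabolic Wakimoto realization \cite{Fr} is
\begin{equation}
\begin{aligned}
J^{+\mu}&=\beta^\mu,\qquad J^{+-}=h-\gamma^\mu\beta^\mu,\qquad
J^{\mu\nu}=\gamma^\mu\beta^\nu-\gamma^\nu\beta^\mu+j^{\mu\nu},\\
J^{-\nu}&=\gamma^\nu\gamma^\mu\beta^\mu-\tfrac12\gamma^\mu\gamma^\mu\beta^\nu-\gamma^\mu j^{\mu\nu}-\gamma^\nu h-k\,\pa\gamma^\nu .
\end{aligned}
\label{wak}
\end{equation}
It can be checked quickly. Wick's theorem gives the OPEs among the fields on the first line, and the OPE of $\beta^\mu$ with $J^{-\nu}$. Consider next the OPE of $J^{-\nu}$ with $J^{+-}$ or $J^{\mu\nu}$, and after that with $J^{-\mu}$. In each case the Jacobi identity shows that any deviation from (\ref{JJ}) commutes with all $\beta^\mu$, so it contains no $\gamma$. But such a deviation has more factors $\gamma$ than $\beta$, so it vanishes.

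\step{Removing $n-2$ ghost pairs}

Change variables to
\begin{equation}
\begin{gathered}
\tilde\beta^a=J'^{+a}=\beta^a+\psi^+\psi^a,\\
\tilde\psi^+=\psi^+,\qquad\tilde\psi^a=\psi^a-\gamma^a\psi^+,\qquad
\tilde\psi^-=\psi^-+\gamma^a\psi^a-\tfrac12\gamma^a\gamma^a\psi^+ .
\end{gathered}
\label{tilde}
\end{equation}
The $\tilde\psi$ have the same OPEs as the $\psi$, and they commute with $\tilde\beta^a$ and $\gamma^a$. The pairs $(\tilde\beta^a,\gamma^a)$ form a $\beta\gamma$ system $\cB$. The full algebra thus factorizes as
\[
\cB\otimes\cR\otimes\cU_{n-2}.
\]
Here $\cU_{n-2}$ is generated by $j^{\mu\nu}$ and $\tilde\psi^a$, and $\cR$ is generated by $\beta=\beta^0$, $\gamma=\gamma^0$, $h$ and $\tilde\psi^\pm$. Let $\pi$ be the linear map that takes the vacuum component in $\cB$. Define $\rho$ to be the substitution (\ref{wak}) followed by $\pi$.

A coset field commutes with $\tilde\beta^a$, so it contains no $\gamma^a$ when written in the new variables. On such fields $\pi$ just sets the central fields $\tilde\beta^a$ to zero. Hence $\rho$ is a homomorphism on $\cC_n$.

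In the new variables,
\begin{align*}
J'^{ab}&=\big(\gamma^a\tilde\beta^b-\gamma^b\tilde\beta^a\big)+\big(j^{ab}+\tilde\psi^a\tilde\psi^b\big),\\
J'^{+-}&=-\gamma^a\tilde\beta^a+H,\qquad H=h-\gamma\beta+\tilde\psi^+\tilde\psi^- .
\end{align*}
The nonnegative modes of $\gamma^a\tilde\beta^b$ annihilate the vacuum and preserve the degree in $\tilde\beta$. They therefore do not contribute after $\pi$. So $\rho(\cC_n)$ commutes with $j^{ab}+\tilde\psi^a\tilde\psi^b$ and with $H$. From now on we drop the tildes in $\cR\otimes\cU_{n-2}$.

On symbols, $\rho$ is the restriction to the slice
\begin{equation}
\begin{aligned}
X^{+0}&=\beta, & X^{-0}&=\tfrac12\gamma^2\beta-\gamma h, & X^{+-}&=h-\gamma\beta,\\
X^{+a}&=-\psi^+\psi^a, & X^{-a}&=\gamma j^{a0}+\tfrac12\gamma^2\psi^+\psi^a, &&\\
X^{ab}&=j^{ab}, & X^{a0}&=j^{a0}+\gamma\psi^+\psi^a. &&
\end{aligned}
\label{slice}
\end{equation}
Appendix B deduces from this that $\rho$ is injective.

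\step{Two free superfields}

Enlarge $\cR$ by adjoining $\gamma^{-1}$, and put
\begin{equation}
\chi^\pm=\gamma^{\pm1}\psi^\pm,\qquad\sigma=\gamma^{-1}\pa\gamma,\qquad
\eta=-\gamma\beta+\psi^+\psi^-,\qquad y=h+\ka\sigma .
\label{chi}
\end{equation}
The part with zero $H$ charge is freely generated by $\chi^\pm,h,\sigma,\eta$, as one sees in the associated graded algebra. The $\chi^\pm$ are a free fermion pair, and they commute with the three currents. The only singular OPEs among the currents are
\[
h(z)h(w)\sim\frac\ka{t^2},\qquad\eta(z)\sigma(w)\sim-\frac1{t^2}.
\]
The current $H=h+\eta$ has norm $\ka\ne0$, and its orthogonal complement is spanned by $\eta$ and $y$. The commutant of $H$ is therefore generated by
\begin{equation}
\xi_{n-1}=\chi^-+\tfrac12\chi^+,\qquad\xi_n=\chi^--\tfrac12\chi^+,\qquad
b_{n-1}=-y-\eta,\qquad b_n=-y .
\label{xib}
\end{equation}
These fields obey (\ref{free}). This completes the construction of (\ref{rho}).

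We now iterate. For odd $n$ the last factor $\cC_1$ has one fermion $\psi$ and one current $j$ of level $\ka$, and we set $\xi_1=i\psi$, $b_1=ij$. The result is an injective, spin preserving homomorphism
\begin{equation}
\Phi:\ \cC_n\longrightarrow\Pi_n .
\label{Phi}
\end{equation}

\subsection{The free field form of $\cG$ and $P$}

The result of this subsection is
\begin{align}
\Phi(\cG)&=\sum_{i=1}^ns_i\big(\xi_ib_i+(i-1)\,\pa\xi_i\big),\label{Gfree}\\
\Phi(P)&\propto M_n=(D-\ka\xi_n)(D-\ka\xi_{n-1})\cdots(D-\ka\xi_1)\,1 ,\label{M}
\end{align}
with a nonzero constant of proportionality.

\step{The image of $\cG$}

Appendix C shows that $\rho(\cG)$ is the current $\cG$ of $\cC_{n-2}$ plus the terms $i=n-1,n$ of (\ref{Gfree}). Induction gives (\ref{Gfree}). As a check, its third order pole with itself is $-n\ka+n(n-1)=-nk$, as required by $c=3nk/2\ka$. On the free fields,
\begin{equation}
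D\xi_i=b_i,\qquad Db_i=-\ka\,\pa\xi_i,\qquad E\xi_i=-(i-1),\qquad Eb_i=-\ka\,\xi_i .
\label{DEfree}
\end{equation}

\step{The image of $P$}

We claim that
\begin{equation}
\rho(P_n)=i\big(U-\pa+\chi^+D\big)P_{n-2},\qquad U=h-\gamma\beta-(\ka-1)\psi^+\psi^- .
\label{Prec}
\end{equation}
For $n=2$ this follows at once from $P_2=J^{12}-k\psi^1\psi^2$.

Let $n\ge3$ and write $P'=P_{n-2}$. The map $\rho$ commutes with the reflection of the direction $n$, and this reflection acts trivially on $\cR$. So $\rho(P_n)$ involves only pseudoscalars of $\cC_{n-2}$, and
\[
\rho(P_n)=i\big(U'P'+\lambda\,\pa P'+V\,DP'\big).
\]
Here $\lambda$ is a number, and $V,U'\in\Pi'\cap\cR$ have spins $\frac12$ and $1$. Since they have zero charge, $V$ is a multiple of $\gamma\psi^+$, and $U'$ is a combination of $h$, $\gamma\beta$ and $\psi^+\psi^-$.

To find $U'$, restrict the symbol of $P_n$ to the part of (\ref{slice}) where $\psi^\pm=0$ and $j^{a0}=0$. There $X^{\pm a}=0$, so only the terms containing $X^{12}$ survive. The coefficient $c_{r+1}$ for $(n,k)$ equals $c_r$ for $(n-2,k+2)$. The restricted symbol is therefore $i(h-\gamma\beta)\bar P'$, and $U'$ equals $h-\gamma\beta$ plus a multiple of $\psi^+\psi^-$. The current $h-\gamma\beta$ has norm $\ka-1$, and $U'$ commutes with $H$. This forces $U'=U$.

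The identity $\chi^+\chi^-=\psi^+\psi^-+\sigma$ and (\ref{xib}) give
\begin{equation}
U=-b_{n-1}+\ka\,\xi_n\xi_{n-1},\qquad\chi^+=\xi_{n-1}-\xi_n .
\label{U}
\end{equation}
Then (\ref{DEfree}) gives $EU=-\ka(n-2)\chi^+$ and $E\chi^+=1$. By (\ref{DE}) and $EP'=0$, the condition $EP_n=0$ becomes
\[
\big(EU+\ka(n-2)V\big)P'+(\lambda+EV)\,DP'=0 .
\]
Hence $V=\chi^+$ and $\lambda=-1$, which proves (\ref{Prec}).

Finally, for any $i$, acting on fields built from the superfields with index less than $i$,
\begin{equation}
(D-\ka\xi_{i+1})(D-\ka\xi_i)=\ka\big(U_i-\pa+\xi_{\alpha_i}D\big),\qquad U_i=-b_i+\ka\,\xi_{i+1}\xi_i .
\label{factor}
\end{equation}
For $i=n-1$, the bracket is the operator in (\ref{Prec}). Induction on $n$ gives (\ref{M}).

\subsection{The OPEs with the screening currents}

We show that (\ref{Gfree}) and (\ref{M}) are annihilated by all the charges (\ref{Q}). Recall that $\ker Q_\alpha$ is a vertex subalgebra. It contains every field that has regular OPE with $S_\alpha$.

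\step{The supercurrent}

Every root in (\ref{roots}) is null and satisfies $E\xi_\alpha=1$. From (\ref{free}) and (\ref{Gfree}) we get $ES_\alpha=e^{\phi_\alpha}$ and $DS_\alpha=\pa e^{\phi_\alpha}$, and there are no higher poles. So
\[
\Phi(\cG)(z)\,S_\alpha(w)\sim\pa_w\!\left(\frac{e^{\phi_\alpha(w)}}{z-w}\right).
\]
Thus $\Phi(\cG)\in\ker Q_\alpha$, and $\ker Q_\alpha$ is stable under $D$.

\step{The current $M_n$}

Let $\alpha=\alpha_i$ with $i\ge1$. The superfields with index other than $i,i+1$ have regular OPE with $S_\alpha$. So does $\xi_\alpha$, because $\alpha$ is null. So does $U_i$, because
\[
-(b_i)_{(0)}S_\alpha=\ka s_i\,S_\alpha,\qquad\ka(\xi_{i+1}\xi_i)_{(0)}S_\alpha=-\ka s_i\,S_\alpha ,
\]
and neither term has a higher pole. Now $M_{i-1}\in\ker Q_\alpha$, and (\ref{factor}) gives $M_{i+1}\in\ker Q_\alpha$. The remaining factors $D-\ka\xi_j$, with $j>i+1$, preserve the kernel. Hence $Q_{\alpha_i}M_n=0$.

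The automorphism $(\xi_1,b_1)\to(-\xi_1,-b_1)$ fixes (\ref{Gfree}), changes the sign of $M_n$, and exchanges $\alpha_1$ with $\alpha_0$. So $Q_{\alpha_0}M_n=0$ as well.

Combining this with (G) and (W3), we obtain
\begin{equation}
\Phi(\cC_n)\subset\mu\big(\cW^\ell(\g)\big)\qquad\text{for generic }\ka .
\label{incl}
\end{equation}

\subsection{The independence of the higher spin currents}

In this subsection we assume that $k\ne2-2i$ for $2\le i\le m$. We show that the ordered monomials in the currents (\ref{gens}) and their derivatives are linearly independent.

\step{The OPE $P(z)\,P(w)$}

Define the invariants $\tau_j$ by $\det(1+uX)=\sum_ju^{2j}\tau_j(X)$. We claim that
\begin{equation}
\bar W_{2j}\big|_{\psi=0}=(-1)^{m-j}\prod_{i=j+1}^{m}(\ka+n-2i)(k+2i-2)\ \tau_j(X).
\label{Wsym}
\end{equation}
The current $P$ does not contain $v$, so the left hand side is an invariant polynomial in $X$ alone. It suffices to evaluate it on block diagonal matrices, with $X^{2i-1,2i}=x_i$. There $\tau_j$ is the $j$-th elementary symmetric function of $x_1^2,\dots,x_m^2$.

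Let $Z_n(t)$ be the value of $\sum_rt^{-r-1}\,\overline{P_{(r)}P}$ at such a point, with $\psi=v=0$. The point lies on the slice (\ref{slice}), at $\beta=\gamma=0$ and $x_1=ih$. We may therefore use (\ref{Prec}).

The term with $\chi^+$ does not contribute. It has one more $\psi^+$ than $\psi^-$, while the other terms have equal numbers, so any OPE involving it has a symbol that vanishes at $\psi^+=0$. The product $U(z)U(w)$ contributes $h^2+\ka(\ka-1)/t^2$, and a single $U$ contributes $h$. A total derivative has zero symbol, so $\pa_z$ and $\pa_w$ act as $\pa_t$ and $-\pa_t$. The terms linear in $h$ then cancel, and we find
\[
Z_n=(x_1^2+\Theta)\,Z_{n-2},\qquad\Theta=\pa_t^2-\frac{\ka(\ka-1)}{t^2},\qquad Z_0=1,\quad Z_1=\frac1t .
\]
Hence $Z_n=\sum_j\tau_j\,\Theta^{m-j}\,t^{-(n-2m)}$. Since
\[
\Theta\,t^{-r}=-(\ka+r)(\ka-r-1)\,t^{-r-2},
\]
the coefficient of $t^{-(n-2j)}$ is (\ref{Wsym}). The case $j=0$ is the norm of $P$. It gives $-k(k+1)$ for $n=2$ and $-k(k+3)$ for $n=3$, in agreement with direct contraction of (\ref{P}).

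For $j\ge1$, our assumptions on $k$ make the coefficient in (\ref{Wsym}) nonzero.

\step{The symbols of the other currents}

On symbols, $D$ is the odd derivation with $D\psi^a=v^a$ and $DX^{ab}=\psi^av^b-\psi^bv^a$, while $Dv$ is linear in $\psi$. So
\begin{equation}
\bar F_{j+\frac32}=\psi\cdot X^jv,\qquad\bar B_{2j+2}=v\cdot X^{2j}v+O(\psi^2).
\label{FBsym}
\end{equation}

For odd $n$, let $\zeta$ be the vector of signed Pfaffian minors of $X$. It spans $\ker X$ when $X$ has rank $n-1$. Then
\begin{equation}
\bar P=\psi\cdot\zeta+O(\psi^3),\qquad\overline{DP}=v\cdot\zeta+O(\psi^2).
\label{Podd}
\end{equation}

For even $n$, we have $c_{m-1}=-(\ka-1)$ and
\[
\bar P=\Pf X-(\ka-1)\sum_{a<b}\psi^a\psi^b\,\frac{\pa\Pf X}{\pa X^{ab}}+O(\psi^4).
\]
Since $D(\psi^a\psi^b)=-DX^{ab}$, the two terms add under $D$, and
\begin{equation}
\overline{DP}=\psi\cdot\zeta+O(\psi^3),\qquad\zeta=-\ka\,(\Pf X)\,X^{-1}v .
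\label{Peven}
\end{equation}

\step{The Jacobian}

Take a point with $\psi=0$, at which $X$ has distinct eigenvalues and $v$ is a cyclic vector for $X$. For both parities of $n$, the vectors
\begin{equation}
v,\ Xv,\ \dots,\ X^{n-2}v,\ \zeta
\label{basis}
\end{equation}
form a basis of $\mathbb C^n$. At $\psi=0$ the Jacobian matrix of the $2n$ symbols splits into a fermionic and a bosonic block.

The $\psi$-gradients of the $n$ fermionic symbols are exactly the vectors (\ref{basis}), so the fermionic block has full rank.

In the bosonic block, the $v$-gradients of the $\bar B_{2j+2}$, and of $\overline{DP}$ for odd $n$, are nonzero multiples of distinct members of (\ref{basis}). The remaining bosonic symbols depend only on $X$. They are nonzero multiples of the $\tau_j$ with $1\le j\le\frac{n-1}2$, together with $\Pf X$ for even $n$. These are the basic invariants of $so(n)$, and their differentials are independent at our $X$. So the bosonic block has full rank too.

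The symbols thus define a submersion onto $\mathbb C^{n|n}$ at this point. By (S), they satisfy no differential polynomial relation. Suppose there were a linear relation among ordered monomials in the currents (\ref{gens}) and their derivatives. Its terms with the fewest derivatives would give such a relation in the associated graded algebra. So the monomials are independent.

\subsection{Proof of Theorems 1 and 2}

\step{Generic level}

The currents (\ref{gens}) have the same spins and parities as the free generators of $\cW^\ell(\g)$. Their independence gives $\dim\cC_n[\Delta]\ge\dim\cW^\ell(\g)[\Delta]$. The inclusion (\ref{incl}) and the injectivity of $\Phi$ give the opposite inequality. So for generic $\ka$,
\begin{equation}
\dim\cC_n[\Delta]=\dim\cW^\ell(\g)[\Delta],\qquad\Phi(\cC_n)=\mu\big(\cW^\ell(\g)\big).
\label{equal}
\end{equation}

\step{All $\ka\notin\mathbb Q_{\le0}$}

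By (\ref{dim}) and (W1), both dimensions in (\ref{equal}) are independent of $\ka$. They are therefore equal for all $\ka\notin\mathbb Q_{\le0}$. Under the hypothesis of Theorem 2, the independent monomials of section 3.5 then form a basis of $\cC_n$.

Fix $\Delta$, and use monomial bases to identify the spaces $\Pi_n[\Delta]$ for different $\ka$. The space $\cC_n[\Delta]$ is the kernel of a matrix that is polynomial in $\ka$ and has constant rank for $\ka\notin\mathbb Q_{\le0}$. So it depends continuously on $\ka$ in this set. The map $\Phi$ is injective there, and its formulas are rational in $\ka$ with poles only at $\ka=0$. Hence $\Phi(\cC_n[\Delta])$ is a continuous family in a Grassmannian of $\Pi_n[\Delta]$.

By (W1) and (W2), the same holds for $\mu(\cW^\ell(\g)[\Delta])$. The two families agree on a dense set, so they agree for all $\ka\notin\mathbb Q_{\le0}$. The map $\mu^{-1}\circ\Phi$ is the isomorphism (\ref{iso}).

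\step{Positive integer $k$}

The unitary model is obtained by replacing the affine algebra in $\cU_n$ by its integrable quotient. The quotient map commutes with $L'_0$, and each spin space is finite dimensional. It therefore maps the generalized kernel of $L'_0$, which is $\cC_n$, onto the generalized kernel of $L'_0$ in the quotient. The latter contains the unitary coset, so $\cC_n$ maps onto that coset. In particular, the monomials in (\ref{gens}) span it.

The unitary coset has a positive definite invariant form, and its only state of spin zero is the vacuum. A nonzero ideal would contain a state of nonzero norm, and hence the vacuum. So the unitary coset is simple, and it is the simple quotient of $\cW^\ell(\g)$. This completes the proof of both theorems.

\section{Conclusions and outlook}

The coset (\ref{coset1b}) below summarizes the case relevant to holography. For every $N\ge1$ and every positive integer $k$, the chiral algebra of
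\begin{equation}
\frac{\widehat{SO}(2N+1)_k\oplus\widehat{SO}(2N)_1}{\widehat{SO}(2N)_{k+1}}
\label{coset1b}
\end{equation}
is generated by the $4N$ currents (\ref{gens}). It is the simple principal $\cW$-superalgebra of $osp(2N|2N)$ at level $2-1/(k+2N-1)$, which is therefore unitary. No assumption about a universal $\cW_\infty$ algebra was needed. Some questions are not settled here.

$\bullet$ The currents (\ref{gens}) are in general not primary. The superprimary basis of \cite{AP} differs from them by derivatives and composite fields. We have not computed these corrections, or the structure constants, at arbitrary spin.

$\bullet$ Nothing is claimed for $\ka\in\mathbb Q_{\le0}$. At the levels $k=-2,\dots,2-2m$ Theorem 1 still holds, but some of the coefficients (\ref{Wsym}) vanish and the $W_{2j}$ have to be redefined.

$\bullet$ The projection $\pi$ also makes sense on Wakimoto modules. This suggests a way to obtain the three-point functions with two scalars for all spins at finite $N$ and $k$.

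$\bullet$ Candu and Vollenweider also proposed a coset of $osp(1|2N)$ that realizes the reduction of $osp(2N+1|2N)$. It has no Pfaffian current, so section 3.3 would have to be replaced. The existence and uniqueness of their two-parameter algebra, and the rationality of the unitary models, are also not addressed here.

\appendix

\section{The currents $\cG$ and $P$ generate the coset at generic level}

Put $\varepsilon=\ka^{-1/2}$ and rescale $J^{AB}\to\varepsilon J^{AB}$. In the monomial basis of the rescaled currents, all products in $\cU_n$ are polynomial in $\varepsilon$. At $\varepsilon=0$ the currents become free bosons. The fields $\varepsilon\cG$ and $\ka^{-m}P$ are polynomial in $\varepsilon$, with limits
\[
\cG_\infty=\psi^av^a,\qquad\pm P_\infty=\pm\psi^1\cdots\psi^n .
\]
We first show that the subalgebra $\cA'\subset\cA_n$ generated by these limits is all of $\cA_n$.

Wick's theorem gives
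\[
P_\infty(z)P_\infty(w)=\pm t^{-n}\big(1+t^2\,\pa\psi^a\psi^a(w)+O(t^3)\big),
\]
so $\cA'$ contains the stress tensor $T_\psi$ of the fermions. The mode $(T_\psi)_{(0)}$ differentiates $\psi$ and leaves $v$ alone. Acting on $\cG_\infty$ with this mode and with $\pa$ produces every $\pa^i\psi\cdot\pa^jv$.

The mode $(\cG_\infty)_{(0)}$ sends $\pa^i\psi\cdot\pa^jv$ to $\pa^iv\cdot\pa^jv\pm\pa^i\psi\cdot\pa^{j+1}\psi$. The two terms have different eigenvalues under $(T_\psi)_{(1)}$, so each lies in $\cA'$. Hence $\cA'$ contains all the bilinears.

Let $A,A'\in\{\psi,v\}$ and fix $p$. The modes of the fields $\pa^iA\cdot\pa^jA'$ give the operators $\sum_rq(r):\!A_r\cdot A'_{p-r}\!:$ for all polynomials $q$. Only finitely many terms act nontrivially on a given state. By interpolation, $\cA'$ is stable under each single operator $:\!A_r\cdot A'_s\!:$.

The operators $A_{-r}\cdot\psi_{1/2}$ replace the factors of $P_\infty$, one at a time, by arbitrary creation modes. This produces every $\epsilon$ contraction. The operators with two creation modes multiply by arbitrary bilinears. By the first fundamental theorem, $\cA'=\cA_n$.

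Now fix $\Delta$, and choose iterated products of $\cG_\infty$ and $P_\infty$ that form a basis of $\cA_n[\Delta]$. The same products of $\varepsilon\cG$ and $\pm\ka^{-m}P$ lie in $\cC_n[\Delta]$. They are independent at $\varepsilon=0$, and hence for all but finitely many $\varepsilon$. By (\ref{dim}) they then span $\cC_n[\Delta]$. Taking the union of the exceptional values over $\Delta$ proves (G).

\section{The injectivity of $\rho$}

The argument is modelled on the proof of injectivity of the Miura map; see \cite{Nak} and the references there.

Let $A\in\cC_n$ be nonzero and of definite spin. Let $p$ be the largest integer with $A\in\mathsf F^p$, and let $\mathsf a\ne0$ be the class of $A$ in $\mathsf F^p/\mathsf F^{p+1}$. This class is a differential polynomial, that is, a function of formal power series $X^{AB}(u),\psi^a(u)$.

For $r\ge0$, the mode $J'_r$ maps $\mathsf F^p$ to $\mathsf F^{p-r}$. On the associated graded algebra it acts as an infinitesimal rotation with parameter proportional to $u^r$, since the central terms are of higher filtration degree. These modes annihilate $A$. So $\mathsf a$ is invariant under $u$-dependent $SO(n)$ rotations.

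Both (\ref{wak}) and $\pi$ preserve the filtration. On the associated graded algebras they induce the restriction of differential polynomials to the slice (\ref{slice}). If $\rho(A)=0$, then $\mathsf a$ vanishes on the slice. By invariance, its pullback under the action map
\[
SO(n)\times\{\text{slice}\}\longrightarrow\{(X^{AB},\psi^a)\}
\]
is then zero.

This map is a submersion at the identity of $SO(n)$ and the point where $h\ne0$ and all other slice coordinates vanish. Varying $\beta$, $\gamma$, $h$, $j^{\mu\nu}$ and the fermions gives the directions $X^{+0}$, $X^{-0}$, $X^{+-}$, $X^{\mu\nu}$ and all the odd directions. Rotating $X^{+-}=h$ gives the remaining directions $X^{\pm a}$. By (S), $\mathsf a=0$, which is a contradiction.

\section{The image of the supercurrent}

In the null basis,
\[
\cG=\psi^-J^{+0}+\psi^+J^{-0}+\psi^aJ^{a0},\qquad a=3,\dots,n .
\]
The map $\pi$ annihilates every state of the form $\gamma^a_{(-1)}(\cdots)$. So (\ref{wak}) and (\ref{tilde}) give
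\begin{align*}
\pi(\psi^-J^{+0})&=\beta\,\tilde\psi^-,\\
\pi(\psi^+J^{-0})&=\big(\tfrac12\gamma^2\beta-\gamma h-k\,\pa\gamma\big)\psi^+,\\
\pi(\psi^aJ^{a0})&=\tilde\psi^aj^{a0}-\gamma\,\pi(\psi^a\beta^a).
\end{align*}
The last term carries a normal ordering correction. Since $(\psi^a_{(-1)})^2=0$ for each $a$, we have $\psi^a\beta^a=\psi^a\tilde\beta^a$. Now write $\psi^a=\tilde\psi^a+\gamma^a\psi^+$. The only term that survives $\pi$ is the contraction of $\gamma^a$ with $\tilde\beta^a$, which gives
\[
\pi(\psi^a\beta^a)=-(n-2)\,\pa\psi^+ .
\]
Dropping tildes and using $k=(\ka-1)-(n-2)$, we obtain
\begin{equation}
\rho(\cG)-\psi^aj^{a0}=\beta\psi^-+\tfrac12\gamma^2\beta\psi^+-h\chi^+-(\ka-1)\sigma\chi^++(n-2)\,\pa\chi^+ .
\label{GA}
\end{equation}

Wick's theorem, applied to the definitions (\ref{chi}), gives
\[
\eta\chi^-=-\beta\psi^--\pa\chi^-,\qquad
\eta\chi^+=-\gamma^2\beta\psi^++\pa\chi^+-2\sigma\chi^+ .
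\]
The right hand side of (\ref{GA}) therefore equals
\[
-\eta\chi^--\big(y+\tfrac12\eta\big)\chi^+-\pa\chi^-+\big(n-\tfrac32\big)\pa\chi^+ .
\]
By (\ref{xib}) this is
\[
\big(\xi_{n-1}b_{n-1}+(n-2)\,\pa\xi_{n-1}\big)-\big(\xi_nb_n+(n-1)\,\pa\xi_n\big),
\]
which is the sum of the terms $i=n-1,n$ in (\ref{Gfree}).

\begin{thebibliography}{99}

\bibitem{GG} M.~R.~Gaberdiel and R.~Gopakumar, ``An $AdS_3$ dual for minimal model CFTs,'' Phys.\ Rev.\ D {\bf 83}, 066007 (2011) [arXiv:1011.2986].

\bibitem{CHR} T.~Creutzig, Y.~Hikida and P.~B.~R\o nne, ``$\mathcal N=1$ supersymmetric higher spin holography on $AdS_3$,'' JHEP {\bf 1302}, 019 (2013) [arXiv:1209.5404].

\bibitem{PV} S.~F.~Prokushkin and M.~A.~Vasiliev, ``Higher spin gauge interactions for massive matter fields in 3-D AdS space-time,'' Nucl.\ Phys.\ B {\bf 545}, 385 (1999) [hep-th/9806236].

\bibitem{AP} C.~Ahn and J.~Paeng, ``Higher spin currents in the holographic $\mathcal N=1$ coset minimal model,'' JHEP {\bf 1401}, 007 (2014) [arXiv:1310.6185].

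\bibitem{CV} C.~Candu and C.~Vollenweider, ``The $\mathcal N=1$ algebra $\cW_\infty[\mu]$ and its truncations,'' arXiv:1305.0013.

\bibitem{CKLSS} T.~Creutzig, V.~Kovalchuk, A.~R.~Linshaw, A.~Song and U.~R.~Suh, ``Universal 2-parameter $\mathcal N=2$ supersymmetric $\cW_\infty$-algebra,'' arXiv:2604.20750.

\bibitem{GL} N.~Genra and A.~R.~Linshaw, ``Ito's conjecture and the coset construction for $\cW^k(\mathfrak{sl}(3|2))$,'' arXiv:1901.02397.

\bibitem{CL2} T.~Creutzig and A.~R.~Linshaw, ``Trialities of orthosymplectic $\cW$-algebras,'' arXiv:2102.10224.

\bibitem{ACL} T.~Arakawa, T.~Creutzig and A.~R.~Linshaw, ``$W$-algebras as coset vertex algebras,'' Invent.\ Math.\ {\bf 218}, 145 (2019) [arXiv:1801.03822].

\bibitem{CL1} T.~Creutzig and A.~R.~Linshaw, ``Cosets of affine vertex algebras inside larger structures,'' J.\ Algebra {\bf 517}, 396 (2019) [arXiv:1407.8512].

\bibitem{LF} S.~L.~Lukyanov and V.~A.~Fateev, ``Additional symmetries and exactly soluble models in two-dimensional conformal field theory,'' Sov.\ Sci.\ Rev.\ A Phys.\ {\bf 15}, 1 (1990).

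\bibitem{Watts} G.~M.~T.~Watts, ``$WB$ algebra representation theory,'' Nucl.\ Phys.\ B {\bf 339}, 177 (1990).

\bibitem{EH} J.~Evans and T.~Hollowood, ``Supersymmetric Toda field theories,'' Nucl.\ Phys.\ B {\bf 352}, 723 (1991).

\bibitem{KMN} S.~Komata, K.~Mohri and H.~Nohara, ``Classical and quantum extended superconformal algebra,'' Nucl.\ Phys.\ B {\bf 359}, 168 (1991).

\bibitem{Tanabe} N.~Tanabe, ``Free-field realizations of $\mathcal N=1$ supersymmetric $\cW$-algebras associated with Lie superalgebras $B(n-1,n)$ and $B(n,n)$,'' arXiv:2610.27853.

\bibitem{KS} Y.~Kazama and H.~Suzuki, ``New $N=2$ superconformal field theories and superstring compactification,'' Nucl.\ Phys.\ B {\bf 321}, 232 (1989).

\bibitem{Weyl} H.~Weyl, {\it The Classical Groups}, Princeton University Press (1946).

\bibitem{Li} H.~Li, ``Abelianizing vertex algebras,'' Commun.\ Math.\ Phys.\ {\bf 259}, 391 (2005).

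\bibitem{KW} V.~G.~Kac and M.~Wakimoto, ``Quantum reduction and representation theory of superconformal algebras,'' Adv.\ Math.\ {\bf 185}, 400 (2004); corrigendum, {\bf 193}, 453 (2005).

\bibitem{Nak} S.~Nakatsuka, ``On Miura maps for $\cW$-superalgebras,'' arXiv:2005.10472.

\bibitem{Genra} N.~Genra, ``Screening operators for $\cW$-algebras,'' Selecta Math.\ {\bf 23}, 2157 (2017) [arXiv:1606.00966].

\bibitem{Fr} E.~Frenkel, ``Wakimoto modules, opers and the center at the critical level,'' Adv.\ Math.\ {\bf 195}, 297 (2005).

\end{thebibliography}
\end{document}
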